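\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cm}{\overline{C_-}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A positive product formula for the Opdam--Cherednik kernel]
{A positive product formula for the Opdam--Cherednik kernel with a fixed Gamma factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"osler and Voit conjectured that the hypergeometric functions of a root system
have a positive product formula. We prove, for all root systems and all positive
multiplicities, that such a formula holds once the product is multiplied by an
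explicit quotient $h$ of Gamma functions in the spectral parameter. The function
$h$ depends neither on the arguments nor on the number of factors, and one of the
factors may be the non-symmetric Opdam--Cherednik kernel. The proof rests on a
Sonine-type formula, which writes arbitrary products of hypergeometric functions
as probability mixtures of the spherical functions of the graded Hecke algebra.
As an application, we construct invariant Markov semigroups from arbitrary
compactly supported step distributions. The conjecture itself, in which $h$ is
absent, is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

The spherical functions of a Riemannian symmetric space satisfy a product formula
with a probability measure, which is obtained by integrating over the isotropy
group. The theories of Dunkl and of Heckman and Opdam interpolate these functions
to arbitrary root multiplicities. For general multiplicities there is no group,
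and it is a long-standing problem to decide how much of this positivity remains.
In the rational case, R\"osler \cite{R2} proved a positive product formula for
the Dunkl kernel in which the second factor is radial, so that it depends only on
the length of the spectral parameter. The present paper concerns the
trigonometric case. We obtain a positive product formula whose second factor is a
hypergeometric function at an arbitrary point, multiplied by a fixed Gamma factor.

Let us describe the setting. Let $R$ be a crystallographic, not necessarily
reduced root system spanning $\fa=\mathbb R^N$, with Weyl group $W$ and positive
subsystem $R_+$. We fix a $W$-invariant function $k:R\to(0,\infty)$ and put
$k_\beta=0$ for $\beta\notin R$. We write $s_\alpha$ for the reflection in
$\alpha^\perp$, and
\[
 \rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad
 \lambda_\alpha=\frac{2\ip{\lambda}{\alpha}}{\ip\alpha\alpha}
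 \quad(\lambda\in\fa_{\mathbb C}).
\]
The Cherednik operators
\begin{equation}\label{cher}
 D_vf(x)=\partial_vf(x)+\sum_{\alpha\in R_+}k_\alpha\ip\alpha v\,
 \frac{f(x)-f(s_\alpha x)}{1-e^{-\ip\alpha x}}-\ip\rho v f(x)\qquad(v\in\fa)
\end{equation}
commute with each other. The Opdam--Cherednik kernel $G_\lambda$ is their joint
eigenfunction with $D_vG_\lambda=\ip\lambda vG_\lambda$ and $G_\lambda(0)=1$. Its
mean
\[
 F_\lambda(x)=\frac1{|W|}\sum_{w\in W}G_\lambda(wx)
\]
is the hypergeometric function of Heckman and Opdam. R\"osler and Voit \cite{RV}
conjectured that for all $x,y\in\fa$ there is a probability measure $\nu_{x,y}$
such that
\begin{equation}\label{conj}
 F_\lambda(x)F_\lambda(y)=\int_\fa F_\lambda\,d\nu_{x,y}
 \qquad(\lambda\in\fa_{\mathbb C}).
\end{equation}
This is the trigonometric form of the conjecture on generalized Bessel functions
stated in \cite{R2}. Formula \eqref{conj} holds in the group cases, in rank one
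\cite{FK}, and for certain continuous series of type $BC$ \cite{R4}. For related
results see \cite{R3}, \cite{V} and \cite{BBO}. The product of two non-symmetric
kernels is represented by a signed measure already in rank one \cite{AAS}. For
general $R$ and $k$, the heat kernel is positive \cite{S}, and McSwiggen and Sahi
\cite{MS} have recently shown that $\lambda\mapsto G_\lambda(x)$ is the Laplace
transform of a positive measure.

Our result involves the function
\begin{equation}\label{h}
 h(\lambda)=\prod_{\alpha\in R}
 \frac{\Gamma(1+\lambda_\alpha+\frac12k_{\alpha/2})}
      {\Gamma(1+\lambda_\alpha+\frac12k_{\alpha/2}+k_\alpha)} .
\end{equation}
It is holomorphic and has no zeros in the tube $\Omega+i\fa$, where
\[
 \Omega=\{\sigma\in\fa:\ |\sigma_\alpha|<1\text{ for all }\alpha\in R\}.
\]
We shall prove that for all $x,y\in\fa$ there is a unique \emph{positive} measure
$\mu_{x,y}$ with
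\begin{equation}\label{main}
 h(\lambda)\,G_\lambda(x)F_\lambda(y)=\int_\fa G_\lambda\,d\mu_{x,y}
 \qquad(\lambda\in\Omega+i\fa).
\end{equation}
The same single factor $h$ suffices for any number of hypergeometric functions on
the left; see Theorem \ref{T:main}. Formula \eqref{main} also holds with $G$
replaced by $F$. Hence the renormalized functions $h(\lambda)F_\lambda$ satisfy a
positive product formula for every root system and every multiplicity $k>0$.

This falls short of \eqref{conj}. What it shows is that any negative part of the
product formula disappears after convolution with one fixed measure, uniformly in
$x$ and $y$. In return, the statement is not confined to $W$-invariant functions,
and no restriction on $R$ or $k$ is needed. We do not claim that $h$ is optimal.
It degenerates in the rational limit, so that we obtain nothing new about the
Dunkl kernel.

The key result is Theorem \ref{T:sonine}. It compares $F_\lambda$ with the
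spherical functions $\Phi_\lambda$ of the graded Hecke algebra. Up to an
exponential factor, these are the wave functions of the delta Bose gas studied in
\cite{GS} and \cite{HO}. We show that $\Phi_\lambda(\xi)F_\lambda(y)$ is a
probability mixture of the functions $\Phi_\lambda$, and that so are the
generalized translates of $F_\lambda$. The proof is a maximum principle for a
first order system, whose characteristics are reflected in the walls of a chamber.
The idea is modelled on the folded galleries which compute products of
Hall--Littlewood polynomials \cite{GL}, \cite{Sw}, and on Yip's alcove walks for
Macdonald polynomials \cite{Y}. None of those results is used. The factor $h$
arises as the quotient of the Plancherel densities of the $\Phi_\lambda$ and of
the $F_\lambda$.

Section \ref{S:pre} contains the necessary background, and Section \ref{S:sonine}
the Sonine-type formula. The product formula is proved in Section \ref{S:main}. In
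Section \ref{S:markov} it is applied to convolutions and Markov kernels.

\section{Preliminaries}\label{S:pre}

The scalar product of $\fa$ is extended bilinearly to $\fa_{\mathbb C}$. We call
$\lambda\in\fa_{\mathbb C}$ regular if $\lambda_\alpha\ne0$ for all $\alpha\in R$.
Let $\alpha_1,\dots,\alpha_N$ be the simple roots, $s_i=s_{\alpha_i}$, and let
$R_+^0$ be the set of indivisible positive roots. For $\alpha\in R_+^0$ put
$\kappa_\alpha=k_\alpha+2k_{2\alpha}$. It is convenient to work with the negative
chamber
\[
 C_-=\{\xi\in\fa:\ \ip\alpha\xi<0\text{ for all }\alpha\in R_+\}.
\]
Integrals over $i\fa$ are taken with respect to the Lebesgue measure in
$\operatorname{Im}\lambda$.

\subsection{Basics from Heckman--Opdam theory}

The operators \eqref{cher} satisfy the relations of the graded Hecke algebra,
\begin{equation}\label{hecke}
 D_vs_i=s_iD_{s_iv}-\kappa_{\alpha_i}\ip{\alpha_i}v ,
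\end{equation}
see \cite{O}. We define
\[
 \delta(x)=\prod_{\alpha\in R_+}\Bigl|2\sinh\frac{\ip\alpha x}2\Bigr|^{2k_\alpha},
 \qquad
 a(\lambda)=\prod_{\alpha\in R_+^0}\Bigl(1-\frac{\kappa_\alpha}{\lambda_\alpha}\Bigr),
\]
\[
 c(\lambda)=\prod_{\alpha\in R_+}
 \frac{\Gamma(\lambda_\alpha+\frac12k_{\alpha/2})}
      {\Gamma(\lambda_\alpha+\frac12k_{\alpha/2}+k_\alpha)} .
\]
For regular $\lambda\in i\fa$ and $w\in W$,
\begin{equation}\label{abound}
 a(-\lambda)=\overline{a(\lambda)},\qquad |a(w\lambda)|=|a(\lambda)|\ge1 .
\end{equation}
The functional equation of the Gamma function gives
\begin{equation}\label{ratio}
 c(\lambda)c(-\lambda)=h(\lambda)\,a(\lambda)a(-\lambda).
\end{equation}
The function $h$ is even and $W$-invariant, and it is positive on $\Omega$ and on
$i\fa$. By Stirling's formula, $h$ is bounded and $1/h$ has polynomial growth on
every tube over a compact subset of $\Omega$.

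Let $\mathscr C(\fa)$ be the space of all $f\in C^\infty(\fa)$ such that
$(1+|x|)^nF_0(x)^{-1}p(\partial)f(x)$ is bounded for every $n$ and every
polynomial $p$. We shall use the following known facts. Part (1) is due to Opdam
\cite{O}. For parts (2) and (3) see Sections 3 and 4 of \cite{S}; the inversion
formula goes back to \cite{O} and \cite{Ch}.

\begin{proposition}\label{P:facts}
\begin{enumerate}
\item For each $\lambda\in\fa_{\mathbb C}$ there is a unique analytic function
$G_\lambda$ on $\fa$ with $D_vG_\lambda=\ip\lambda vG_\lambda$ for all $v$ and
$G_\lambda(0)=1$. It is jointly analytic in $(\lambda,x)$ and entire in $\lambda$.
Moreover, $F_{w\lambda}=F_\lambda$ for $w\in W$.
\item For $\sigma\in\fa$ one has $G_\sigma>0$. Further,
$|G_\lambda|\le G_{\re\lambda}\le|W|F_{\re\lambda}$, and $F_0^2\delta$ has at most
polynomial growth.
\item The space $C_c^\infty(\fa)$ is dense in $\mathscr C(\fa)$, and the transform
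\[
 \mathcal Hf(\lambda)=\int_\fa f(z)G_\lambda(-z)\,\delta(z)\,dz
\]
is a topological isomorphism from $\mathscr C(\fa)$ onto the Schwartz space
$\mathscr S(i\fa)$. With a constant $C_k>0$, its inverse is given by
\[
 \mathcal I\Psi(x)=\int_{i\fa}\Psi(\lambda)G_\lambda(x)\,d\nu(\lambda),\qquad
 d\nu(\lambda)=C_k\frac{a(\lambda)}{|c(\lambda)|^2}\,d\lambda .
\]
\end{enumerate}
\end{proposition}

Notice that $G_{-\rho}=F_{\pm\rho}=1$. By \eqref{abound} and \eqref{ratio}, the
density of $\nu$ is bounded in modulus by $C_k/h$, and
\begin{equation}\label{hnu}
 h(\lambda)\,d\nu(\lambda)=C_k\,a(\lambda)\,\frac{d\lambda}{|a(\lambda)|^2}.
\end{equation}
If $f$ is $W$-invariant, then $G_\lambda$ may be replaced by $F_\lambda$ in the
definition of $\mathcal Hf$, and $\mathcal Hf$ is $W$-invariant.

\subsection{An auxiliary kernel}

For regular $\lambda\in\fa_{\mathbb C}$ and $\xi,x,x'\in\fa$ we put
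\begin{align*}
 U_\lambda(\xi,x,x')&=\frac1{|W|}\sum_{w\in W}a(w\lambda)\,
   e^{\ip{w\lambda+\rho}\xi}\,G_{w\lambda}(x)\,G_{w\lambda}(x'),\\
 \Phi_\lambda(\xi)&=U_\lambda(\xi,0,0)
   =\frac{e^{\ip\rho\xi}}{|W|}\sum_{w\in W}a(w\lambda)\,e^{\ip{w\lambda}\xi}.
\end{align*}
On $C_-$, the functions $e^{-\ip\rho\xi}\Phi_\lambda(\xi)$ are the wave functions
of the repulsive delta Bose gas; see \cite{HO}. In the next lemma, a superscript
names the variable on which an operator acts.

\begin{lemma}\label{L:U}
The function $u=U_\lambda$ has the following properties.
\begin{enumerate}
\item $\partial_v^\xi u=(D_v^x+\ip\rho v)\,u=(D_v^{x'}+\ip\rho v)\,u$ for all
$v\in\fa$.
\item If $\ip{\alpha_i}\xi=0$, then $u(\xi,s_ix,s_ix')=u(\xi,x,x')$.
\end{enumerate}
Moreover, $\Phi_\lambda(0)=1$, and for all $\xi,y\in\fa$,
\begin{align}
 \frac1{|W|}\sum_{w\in W}U_\lambda(\xi,wy,0)&=\Phi_\lambda(\xi)F_\lambda(y),
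   \label{avg}\\
 U_\lambda(0,y,0)=\frac1{|W|}\sum_{w\in W}a(w\lambda)G_{w\lambda}(y)&=F_\lambda(y).
   \label{symm}
\end{align}
\end{lemma}

\begin{proof}
Property (1) holds for each summand separately. To prove (2), let $\lambda$ be any
regular parameter and put $b=\kappa_{\alpha_i}/\lambda_{\alpha_i}$, $G=G_\lambda$
and $G'=G_{s_i\lambda}$. By \eqref{hecke}, the function $(s_i+b)G$ is a joint
eigenfunction of the $D_v$ with parameter $s_i\lambda$. Its value at $0$ is $1+b$.
Proposition \ref{P:facts}(1), applied also with $\lambda$ and $s_i\lambda$
interchanged, therefore gives
\[
 s_iG=(1+b)G'-bG,\qquad s_iG'=(1-b)G+bG'.
\]
On expanding, we find
\[
 (1-b)\,s_iG\otimes s_iG+(1+b)\,s_iG'\otimes s_iG'
 =(1-b)\,G\otimes G+(1+b)\,G'\otimes G'.
\]
Since $s_i$ permutes $R^0_+\setminus\{\alpha_i\}$, we have $a(\lambda)=(1-b)a'$
and $a(s_i\lambda)=(1+b)a'$ with a common factor $a'$. If $\ip{\alpha_i}\xi=0$,
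then also $\ip\lambda\xi=\ip{s_i\lambda}\xi$. So (2) follows when the summands of
$U_\lambda$ are grouped into the pairs $\{w,s_iw\}$.

Next, let $\Delta(\lambda)=\prod_{\alpha\in R^0_+}\lambda_\alpha$. The function
$\Delta(\lambda)\sum_wa(w\lambda)$ is the antisymmetrization of the polynomial
$\prod_{\alpha\in R_+^0}(\lambda_\alpha-\kappa_\alpha)$. Alternating polynomials
are divisible by $\Delta$, so it equals $|W|\Delta(\lambda)$. This means that
$\Phi_\lambda(0)=1$. Formula \eqref{avg} follows from $F_{w\lambda}=F_\lambda$.
Finally, $U_\lambda(0,\,\cdot\,,0)$ is $W$-invariant by (2), and so \eqref{symm}
is the case $\xi=0$ of \eqref{avg}.
\end{proof}

\subsection{The rank-one case}

Let $R=\{\pm\alpha\}$. We use the coordinate $t=\ip\alpha x/2$ and write $\lambda$
for $\lambda_\alpha$. Then
\[
 \Phi_\lambda(-s)=e^{-ks}\Bigl(\cosh\lambda s+k\,\frac{\sinh\lambda s}\lambda\Bigr),
 \qquad
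 h(\lambda)=\frac{\Gamma(1+\lambda)\Gamma(1-\lambda)}
                 {\Gamma(1+k+\lambda)\Gamma(1+k-\lambda)} .
\]
For $k=1$ one has $F_\lambda(t)=\sinh(\lambda t)/(\lambda\sinh t)$ and
$h(\lambda)=(1-\lambda^2)^{-1}$. The simplest cases of our two theorems are then
the elementary identities
\[
 F_\lambda(t)=\int_0^t\Phi_\lambda(-s)\,\frac{e^{2s-t}}{\sinh t}\,ds,\qquad
 h(\lambda)=\int_0^\infty F_\lambda(t)\,e^{-t}\sinh t\,dt ,
\]
valid for $t>0$ and for $|\re\lambda|<1$ respectively. The first measure has total
mass one. The second is infinite, but it integrates $F_0$.

\section{Positivity of a Sonine-type representation}\label{S:sonine}

Everything that follows depends on the next theorem.

\begin{theorem}\label{T:sonine}
Let $\tau$ be a probability measure on $\Cm\times\fa\times\fa$ which is supported
in the set where $|\xi|+|x|+|x'|\le r$. Then there is a probability measure $\pi$
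on $K_r=\{\xi\in\Cm:|\xi|\le r\}$ such that for all regular
$\lambda\in\fa_{\mathbb C}$,
\[
 \int U_\lambda\,d\tau=\int_{K_r}\Phi_\lambda\,d\pi .
\]
\end{theorem}

Let $\mathcal U$ be the vector space of all real-valued smooth functions on
$\fa^3$ which have properties (1) and (2) of Lemma \ref{L:U}. It contains the
constants and the real and imaginary parts of all $U_\lambda$. The theorem will be
deduced from a maximum principle for $\mathcal U$.

\begin{lemma}\label{L:max}
Let $u\in\mathcal U$, $\xi_0\in\Cm$ and $|\xi_0|+|x|+|x'|\le r$. Then
\[
 u(\xi_0,x,x')\le\max_{\xi\in K_r}u(\xi,0,0).
\]
\end{lemma}

\begin{proof}
Put $\ell=|x|+|x'|$ and consider the compact set
\[
 S=\{(t,\xi,v,v'):\ 0\le t\le1,\ \xi\in\Cm,\ |\xi|\le r-t\ell,\ v\in Wx,\ v'\in Wx'\}.
\]
For $\varepsilon>0$, let $(t,\xi,v,v')$ be a point at which
$u(\xi,tv,tv')-\varepsilon t$ takes its maximum over $S$. We claim that $t=0$.

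Suppose that $t>0$. Let $I=\{i:\ip{\alpha_i}\xi=0\}$, and let $W_I$ be the group
generated by the $s_i$ with $i\in I$. By property (2), the pair $(v,v')$ may be
replaced by $(wv,wv')$ for any $w\in W_I$. Every $W_I$-orbit meets the closed
negative chamber of $W_I$, so we may assume that
\[
 \ip{\alpha_i}{v+v'}\le0\qquad\text{for all }i\in I.
\]
For small $s\ge0$, the point $(t-s,\ \xi+s(v+v'),\ v,\ v')$ then belongs to $S$.
Hence the function
\[
 \varphi(s)=u\bigl(\xi+s(v+v'),(t-s)v,(t-s)v'\bigr)-\varepsilon(t-s)
\]
satisfies $\varphi'(0)\le0$. On the other hand, property (1) and \eqref{cher} give
\begin{align*}
 \varphi'(0)&=\varepsilon+(\partial^\xi_v-\partial^x_v)u
      +(\partial^\xi_{v'}-\partial^{x'}_{v'})u\\
 &=\varepsilon+\sum_{\alpha\in R_+}q_\alpha(v)
      \bigl(u(\xi,tv,tv')-u(\xi,ts_\alpha v,tv')\bigr)\\
 &\qquad+\sum_{\alpha\in R_+}q_\alpha(v')
      \bigl(u(\xi,tv,tv')-u(\xi,tv,ts_\alpha v')\bigr),
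\end{align*}
where
\[
 q_\alpha(v)=\frac{k_\alpha\ip\alpha v}{1-e^{-t\ip\alpha v}}
 \quad\text{if }\ip\alpha v\neq0,\qquad q_\alpha(v)=0\quad\text{otherwise.}
\]
The coefficients $q_\alpha$ are non-negative, whatever the sign of $\ip\alpha v$.
All the differences are non-negative by maximality. Thus
$\varphi'(0)\ge\varepsilon$, which is a contradiction.

So the maximum is attained at $t=0$. As $(1,\xi_0,x,x')\in S$, we obtain
$u(\xi_0,x,x')-\varepsilon\le\max_{K_r}u(\,\cdot\,,0,0)$. Now let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sonine}]
Lemma \ref{L:max} shows that $\int u\,d\tau\le\max_{K_r}u(\,\cdot\,,0,0)$ for all
$u\in\mathcal U$. Applying this to $\pm u$, we see that
\[
 u(\,\cdot\,,0,0)|_{K_r}\longmapsto\int u\,d\tau
\]
is a well-defined linear functional on a subspace of $C(K_r,\mathbb R)$. It is
dominated by the sublinear functional $f\mapsto\max f$. By the Hahn--Banach
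theorem it extends to $C(K_r,\mathbb R)$ with the same bound. Such an extension is
positive and maps $1$ to $1$, so it is given by a probability measure $\pi$. It
remains to take $u=\re U_\lambda$ and $u=\operatorname{Im}U_\lambda$.
\end{proof}

We denote by $\mathcal M$ the cone of all functions of the regular parameter
$\lambda$ which are of the form $\int\Phi_\lambda\,d\pi$, with a compactly
supported positive measure $\pi$ on $\Cm$.

\begin{corollary}\label{C:mixed}
For $\xi\in\Cm$ and $y\in\fa$ there is a probability measure $\pi_{\xi,y}$ on
$K_{|\xi|+|y|}$ such that
\[
 \Phi_\lambda(\xi)F_\lambda(y)=\int\Phi_\lambda\,d\pi_{\xi,y}
 \qquad\text{for all regular }\lambda .
\]
The cone $\mathcal M$ contains the constant $1$ and is stable under multiplication
by $\lambda\mapsto F_\lambda(y)$. In particular, it contains all products
$F_\lambda(y_1)\cdots F_\lambda(y_n)$.
\end{corollary}

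\begin{proof}
We have $1=\Phi_\lambda(0)$. By \eqref{avg},
\[
 F_\lambda(y)\int\Phi_\lambda\,d\pi
 =\frac1{|W|}\sum_{w\in W}\int U_\lambda(\xi,wy,0)\,d\pi(\xi),
\]
and Theorem \ref{T:sonine} applies to the right side.
\end{proof}

We also need the Laplace representation of McSwiggen and Sahi \cite{MS}, whose
rational counterpart is due to R\"osler \cite{R1}. It follows from the argument
above when the walls are left out.

\begin{lemma}[\cite{MS}]\label{L:laplace}
For each $z\in\fa$ there is a unique compactly supported positive measure
$\beta_z$ on $\fa$ such that
\[
 F_\lambda(z)=\int_\fa e^{\ip\lambda\xi}\,d\beta_z(\xi)
 \qquad(\lambda\in\fa_{\mathbb C}).
\]
The mapping $z\mapsto\beta_z$ is weakly continuous.
\end{lemma}

\begin{proof}
Consider the real-valued smooth functions $u(\xi,x)$ on $\fa^2$ with
$\partial_v^\xi u=(D^x_v+\ip\rho v)u$ for all $v$. Repeat the proofs of Lemma
\ref{L:max} and Theorem \ref{T:sonine} without the variable $x'$, and with $\fa$
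in place of $\Cm$. Property (2) is not needed, since there are no walls. For the
real and imaginary parts of $e^{\ip{\lambda+\rho}\xi}G_\lambda(x)$ this yields
\[
 G_\lambda(z)=\int_{|\xi|\le|z|} e^{\ip{\lambda+\rho}\xi}\,d\pi(\xi)
\]
with a probability measure $\pi$ which depends on $z$ only. Now average over the
orbit of $z$. Uniqueness and continuity follow from the uniqueness and continuity
theorems for the Euclidean Fourier transform.
\end{proof}

\section{A positive product formula for the Opdam--Cherednik kernel}\label{S:main}

\subsection{Statement of the main result}

\begin{theorem}\label{T:main}
Let $n\ge0$, $x\in\fa$ and $\mathbf y=(y_1,\dots,y_n)\in\fa^n$. There is a unique
positive Radon measure $\mu_{x,\mathbf y}$ on $\fa$ such that
$\int F_0\,d\mu_{x,\mathbf y}<\infty$ and
\begin{equation}\label{formula}
 h(\lambda)\,G_\lambda(x)\prod_{j=1}^nF_\lambda(y_j)
 =\int_\fa G_\lambda\,d\mu_{x,\mathbf y}
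\end{equation}
for all $\lambda\in i\fa$. The integral converges absolutely, and \eqref{formula}
holds, for all $\lambda\in\Omega+i\fa$. For these $\lambda$ one also has
\begin{equation}\label{formulaF}
 h(\lambda)\,F_\lambda(x)\prod_{j=1}^nF_\lambda(y_j)
 =\int_\fa F_\lambda\,d\mu_{x,\mathbf y}.
\end{equation}
The mapping $(x,\mathbf y)\mapsto\mu_{x,\mathbf y}$ is vaguely continuous, and
$\mu_{wx,\mathbf y}$ is the image of $\mu_{x,\mathbf y}$ under $w\in W$.
\end{theorem}

\begin{remarks}
1. The mean value operator
$f\mapsto\mathcal I\bigl(F_{\bullet}(y)\,\mathcal Hf\bigr)$ plays here the role of
the spherical mean operator in \cite{R2}. The theorem says that any product of
such operators preserves positivity after composition with the single operator
$f\mapsto\mathcal I(h\,\mathcal Hf)$. The functions $f$ need not be $W$-invariant.

2. The case $n=0$, $x=0$ shows that $h(\lambda)=\int F_\lambda\,d\eta$ with a
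positive $W$-invariant measure $\eta$. If $\rho\in\Omega$, then $\eta$ and all
$\mu_{x,\mathbf y}$ are finite, with total mass $h(\rho)$. For a reduced
irreducible system with constant multiplicity, this condition means
$k<1/(\mathsf h-1)$, where $\mathsf h$ is the Coxeter number.

3. The factor $h$ tends to $1$ as $k\to0$. If $R$ is reduced and $k$ takes integer
values, then
$1/h(\lambda)=\prod_{\alpha\in R}\prod_{j=1}^{k_\alpha}(j+\lambda_\alpha)$ is a
polynomial.

4. One might try to use the exponentials of Lemma \ref{L:laplace} in place of the
functions $\Phi_\lambda$. This leads to the factor $c(\lambda)c(-\lambda)$, which
has double poles on the walls of $i\fa$ and is not the transform of a measure
integrating $F_0$. The reflections in Lemma \ref{L:max} are what removes these
poles.
\end{remarks}

\subsection{Inversion at the origin}

The following lemma is a consequence of the Plancherel theorem for the repulsive
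delta Bose gas; see \cite{GS} and \cite{HO}. We include a proof by the usual shift
of contours.

\begin{lemma}\label{L:inv}
If $\psi\in\mathcal M$ and $\psi/|a|$ is integrable over $i\fa$, then
\[
 \int_{i\fa}\psi(\lambda)\,\frac{d\lambda}{|a(\lambda)|^2}\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Put $\phi_\lambda(\xi)=e^{-\ip\rho\xi}\Phi_\lambda(\xi)$. It is $W$-invariant in
$\lambda$, and $|\phi_\lambda(\xi)|\le|a(\lambda)|$ for regular $\lambda\in i\fa$
by \eqref{abound}. For $t>0$, $\xi\in\Cm$ and $\zeta\in C_-$ let
\[
 p_t(\xi,\zeta)=\int_{i\fa}\phi_\lambda(\xi)\,\phi_{-\lambda}(\zeta)\,
 e^{t\ip\lambda\lambda}\,\frac{d\lambda}{|a(\lambda)|^2}.
\]
By $W$-invariance, $\phi_{-\lambda}(\zeta)$ may be replaced by
$a(-\lambda)e^{-\ip\lambda\zeta}$ under the integral. With
$\theta_w=\zeta-w^{-1}\xi$, this gives
\begin{equation}\label{pt}
 p_t(\xi,\zeta)=\frac1{|W|}\sum_{w\in W}\int_{i\fa}\frac{a(w\lambda)}{a(\lambda)}\,
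 e^{-\ip\lambda{\theta_w}+t\ip\lambda\lambda}\,d\lambda ,
\end{equation}
where
\[
 \frac{a(w\lambda)}{a(\lambda)}
 =\prod_{\alpha\in R^0_+,\ w\alpha\notin R_+}
 \frac{\lambda_\alpha+\kappa_\alpha}{\lambda_\alpha-\kappa_\alpha}.
\]
This quotient is holomorphic and bounded by $1$ as long as
$\re\lambda_\alpha\le0$ for every root $\alpha$ in the product. These roots
satisfy
\[
 \ip\alpha{\theta_w}=\ip\alpha\zeta-\ip{w\alpha}\xi\le0 .
\]
We may therefore move the contour of the $w$-th integral to
$\theta_w/(2t)+i\fa$. It follows that this integral is bounded in modulus by
$(\pi/t)^{N/2}e^{-|\theta_w|^2/4t}$. For $w=1$ it equals this Gaussian. For
$w\ne1$ the point $w^{-1}\xi$ does not lie in $C_-$, so that $|\theta_w|$ is at
least the distance from $\zeta$ to $\partial C_-$. Consequently, for every
$g\in C_c(C_-)$,
\begin{equation}\label{approx}
 \lim_{t\downarrow0}\int_{C_-}p_t(\xi,\zeta)g(\zeta)\,d\zeta
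 =\frac{(2\pi)^N}{|W|}\,g(\xi)\qquad\text{uniformly in }\xi\in\Cm .
\end{equation}

Now write $\psi(\lambda)=\int\Phi_\lambda\,d\omega$ with a compactly supported
positive measure $\omega$ on $\Cm$, and put
\[
 \Theta(\zeta)=\int_{i\fa}\psi(\lambda)\,\phi_{-\lambda}(\zeta)\,
 \frac{d\lambda}{|a(\lambda)|^2}.
\]
The integrand is dominated by $|\psi|/|a|$, so $\Theta$ is continuous on $\Cm$.
Let $g\in C_c(C_-)$ be non-negative. Dominated convergence, Fubini's theorem and
\eqref{approx} yield
\begin{align*}
 \int_{C_-}g\,\Theta\,d\zeta
 &=\lim_{t\downarrow0}\int_{\Cm}e^{\ip\rho\xi}
   \int_{C_-}p_t(\xi,\zeta)g(\zeta)\,d\zeta\,d\omega(\xi)\\
 &=\frac{(2\pi)^N}{|W|}\int_{\Cm}e^{\ip\rho\xi}g(\xi)\,d\omega(\xi)\ \ge\ 0 .
\end{align*}
Hence $\Theta\ge0$ on $C_-$, and $\Theta(0)\ge0$ by continuity. Since
$\phi_{-\lambda}(0)=1$, this is the assertion.
\end{proof}

\subsection{Proof of the main result}

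\begin{proof}[Proof of Theorem \ref{T:main}]
We abbreviate
\[
 m(\lambda)=\prod_{j=1}^nF_\lambda(y_j),\qquad
 M(\lambda)=h(\lambda)\,m(\lambda)\,F_\lambda(x).
\]
Both functions are $W$-invariant and holomorphic on $\Omega+i\fa$, and they are
bounded on tubes over compact subsets of $\Omega$.

\emph{Step 1: construction and positivity.} For $f\in C_c^\infty(\fa)$ define
\begin{equation}\label{defmu}
 \mu(f)=\int_{i\fa}\mathcal Hf(\lambda)\,G_\lambda(x)\,m(\lambda)\,h(\lambda)\,
 d\nu(\lambda).
\end{equation}
We insert \eqref{hnu} and average the integrand over $W$. This gives
\begin{equation}\label{mupsi}
 \mu(f)=C_k\int_{i\fa}\psi(\lambda)\,\frac{d\lambda}{|a(\lambda)|^2},
\end{equation}
where
\begin{align*}
 \psi(\lambda)&=\frac{m(\lambda)}{|W|}\sum_{w\in W}a(w\lambda)\,G_{w\lambda}(x)\,
   \mathcal Hf(w\lambda)\\
 &=m(\lambda)\int_\fa U_\lambda(0,x,-z)\,f(z)\,\delta(z)\,dz .
\end{align*}
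The first expression, together with \eqref{abound}, shows that $\psi/|a|$
decreases rapidly on $i\fa$. If $f\ge0$, the second expression shows that
$\psi\in\mathcal M$, by Theorem \ref{T:sonine} and Corollary \ref{C:mixed}. Lemma
\ref{L:inv} now gives $\mu(f)\ge0$. Thus $\mu$ is a positive distribution, that
is, a positive Radon measure. We put $\mu_{x,\mathbf y}=\mu$.

Vague continuity follows from \eqref{defmu} by dominated convergence. By Lemma
\ref{L:U}(2) we have $U_\lambda(0,wx,-wz)=U_\lambda(0,x,-z)$, so that
\eqref{mupsi} implies the stated equivariance.

\emph{Step 2: $F_0$ is $\mu$-integrable.} If $f\in C_c^\infty(\fa)$ is
$W$-invariant, then \eqref{defmu} and \eqref{symm} give
\begin{equation}\label{muinv}
 \mu(f)=C_k\int_{i\fa}\mathcal Hf(\lambda)\,M(\lambda)\,
 \frac{d\lambda}{|c(\lambda)|^2}.
\end{equation}
Let $g\in C_c^\infty(\fa)$ be $W$-invariant and non-negative, with
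$\int g\,\delta\,dz=1$. Cauchy's estimates show that all derivatives of $M$ are
bounded on $i\fa$. Hence $M\,\mathcal Hg\in\mathscr S(i\fa)$, and
$u_g=\mathcal I(M\,\mathcal Hg)$ belongs to $\mathscr C(\fa)$. By \eqref{hnu} and
\eqref{symm},
\[
 u_g(z)=C_k\int_{i\fa}\mathcal Hg(\lambda)\,m(\lambda)\,F_\lambda(x)\,F_\lambda(z)\,
 \frac{d\lambda}{|a(\lambda)|^2}.
\]
Here $\mathcal Hg(\lambda)=\int U_\lambda(0,-z',0)g(z')\delta(z')\,dz'$ belongs to
$\mathcal M$. So $u_g\ge0$, by Corollary \ref{C:mixed} and Lemma \ref{L:inv}. For
$W$-invariant $f\in C_c^\infty(\fa)$ with $0\le f\le F_0$ we conclude that
\begin{align*}
 C_k\int_{i\fa}\mathcal Hf\cdot\mathcal Hg\cdot M\,\frac{d\lambda}{|c|^2}
 &=\int_\fa u_g(-z)f(z)\,\delta(z)\,dz\\
 &\le\int_\fa u_g(-z)F_0(z)\,\delta(z)\,dz=M(0)\,\mathcal Hg(0).
\end{align*}
Let the support of $g$ shrink to $\{0\}$. Then $\mathcal Hg\to1$ pointwise and
boundedly on $i\fa$, and \eqref{muinv} gives $\mu(f)\le M(0)$. Letting $f$
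increase to $F_0$, we obtain $\int F_0\,d\mu\le M(0)$.

\emph{Step 3: the formula on $i\fa$, and uniqueness.} For $\lambda\in i\fa$ we
have $|G_\lambda|\le|W|F_0$. So $B(\lambda)=\int G_\lambda\,d\mu$ is continuous
and bounded on $i\fa$. The inversion formula and Fubini's theorem give
\begin{equation}\label{parseval}
 \mu(f)=\int_{i\fa}\mathcal Hf(\lambda)\,B(\lambda)\,d\nu(\lambda)
 \qquad(f\in C_c^\infty(\fa)).
\end{equation}
The functions $\mathcal Hf$ are dense in $\mathscr S(i\fa)$. The density of $\nu$
has polynomial growth and is non-zero almost everywhere. Comparing
\eqref{parseval} with \eqref{defmu}, we therefore get
$B(\lambda)=h(\lambda)m(\lambda)G_\lambda(x)$ on $i\fa$. This is \eqref{formula}.
In view of \eqref{symm}, it implies \eqref{formulaF} for regular
$\lambda\in i\fa$, and then for all $\lambda\in i\fa$ by continuity.

Identity \eqref{parseval} is valid for every positive measure which integrates
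$F_0$. Such a measure is thus determined by its integrals against the $G_\lambda$
with $\lambda\in i\fa$.

\emph{Step 4: extension to the tube.} With the measures of Lemma
\ref{L:laplace}, put $A=\int\beta_z\,d\mu(z)$. This is a positive measure on $\fa$
of finite mass $\int F_0\,d\mu$. By Step 3,
\[
 \int_\fa e^{\ip\lambda\xi}\,dA(\xi)=M(\lambda)\qquad(\lambda\in i\fa).
\]
Let $\sigma\in\Omega$. The function $s\mapsto M(s\sigma)$ is holomorphic in a
strip $|\re s|<1+\varepsilon$. If the characteristic function of a finite positive
measure on $\mathbb R$ continues analytically to such a strip, then its defining
integral converges absolutely throughout the strip; see \cite[Theorem 7.1.1]{L}.
We apply this to the image of $A$ under $\xi\mapsto\ip\sigma\xi$ and obtain
\[
 \int_\fa F_\sigma\,d\mu=\int_\fa e^{\ip\sigma\xi}\,dA(\xi)<\infty .
\]
By Lemma \ref{L:laplace}, $F_\sigma(z)$ is convex in $\sigma$. If $\re\lambda$
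lies in the convex hull of $\sigma_1,\dots,\sigma_p\in\Omega$, it follows that
$|G_\lambda|\le|W|\sum_jF_{\sigma_j}$. Hence $\int G_\lambda\,d\mu$ and
$\int F_\lambda\,d\mu$ converge absolutely and are holomorphic on $\Omega+i\fa$.
The identity theorem extends \eqref{formula} and \eqref{formulaF} to this tube.
\end{proof}

\section{An application: convolutions and Markov semigroups}\label{S:markov}

Let $\mathcal A$ be the cone of all $W$-invariant positive Radon measures $\omega$
on $\fa$ with $\int F_0\,d\omega<\infty$, and write
$\widehat\omega(\lambda)=\int F_\lambda\,d\omega$. For such a measure we have
$\int G_\lambda\,d\omega=\widehat\omega(\lambda)$. By Step 3 above, $\omega$ is
therefore determined by the values of $\widehat\omega$ on $i\fa$.

\begin{corollary}\label{C:conv}
The formula
\[
 \omega_1\star\omega_2=\iint\mu_{x,y}\,d\omega_1(x)\,d\omega_2(y)
\]
defines a commutative and associative product on $\mathcal A$. For each
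$\lambda\in i\fa$, the mapping $\omega\mapsto h(\lambda)\widehat\omega(\lambda)$
is multiplicative.
\end{corollary}

\begin{proof}
The measure $\omega_1\star\omega_2$ is $W$-invariant, by the equivariance of
$\mu_{x,y}$. By \eqref{formulaF} with $\lambda=0$ and Tonelli's theorem, it
integrates $F_0$. Fubini's theorem then gives
$(\omega_1\star\omega_2)^\wedge=h\,\widehat\omega_1\widehat\omega_2$ on $i\fa$.
All assertions follow from this and the injectivity of the transform.
\end{proof}

In \cite{R2}, the radial product formula is used to construct invariant Markov
kernels from radial distributions. Theorem \ref{T:main} permits a similar
construction without any assumption of radial symmetry. Fix $\sigma\in\Omega$; the
choice $\sigma=0$ is always possible. For a compactly supported $W$-invariant
probability measure $\tau$ on $\fa$, put
\[
 \chi_\tau(\lambda)=\frac{h(\lambda)\widehat\tau(\lambda)}
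                         {h(\sigma)\widehat\tau(\sigma)},\qquad
 P_\tau(x,dz)=\frac{F_\sigma(z)}{h(\sigma)\widehat\tau(\sigma)F_\sigma(x)}
 \int_\fa\mu_{x,y}(dz)\,d\tau(y).
\]

\begin{theorem}\label{T:markov}
The $P_\tau$ are Markov kernels on $\fa$. They commute with each other and with
the action of $W$, and different measures $\tau$ give different kernels. Moreover,
\[
 P^\tau_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,P_\tau^n\qquad(t\ge0)
\]
is a semigroup of Markov kernels which satisfies
\begin{equation}\label{eigen}
 P_t^\tau\Bigl(\frac{G_\lambda}{F_\sigma}\Bigr)
 =e^{t(\chi_\tau(\lambda)-1)}\,\frac{G_\lambda}{F_\sigma}
 \qquad(\lambda\in\Omega+i\fa).
\end{equation}
\end{theorem}

\begin{proof}
Measurability in $x$ follows from the vague continuity of $\mu_{x,y}$, and
$P_\tau(x,\fa)=1$ by \eqref{formulaF} with $\lambda=\sigma$. The kernels commute
with $W$ because $\mu_{x,y}$ is equivariant. By Theorem \ref{T:main}, both
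$G_\lambda/F_\sigma$ and $F_\lambda/F_\sigma$ are eigenfunctions of $P_\tau$ with
eigenvalue $\chi_\tau(\lambda)$. Since $|G_\lambda|\le|W|F_{\re\lambda}$, all
iterated integrals and the exponential series converge absolutely. This proves
\eqref{eigen}.

For two measures $\tau$ and $\tau'$, consider
$F_\sigma(z)^{-1}(P_\tau P_{\tau'})(x,dz)$ and
$F_\sigma(z)^{-1}(P_{\tau'}P_\tau)(x,dz)$. Both integrate $F_0$, and they have the
same integrals against all $G_\lambda$ with $\lambda\in i\fa$. So they coincide,
by Step 3 of the proof of Theorem \ref{T:main}. Finally, $P_\tau$ determines
$\chi_\tau$. As $h$ has no zeros on $i\fa$, it determines $\tau$ up to a constant
factor, and hence the probability measure $\tau$ itself.
\end{proof}

If $\rho\in\Omega$, we may take $\sigma=\rho$, so that $F_\sigma=1$. In this case
\eqref{eigen} becomes
\[
 \int_\fa G_\lambda(z)\,P^\tau_t(x,dz)
 =G_\lambda(x)\int_\fa G_\lambda(z)\,P^\tau_t(0,dz),
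\]
which is the trigonometric analogue of the $k$-invariance considered in \cite{R2}.

\end{document}
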